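\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{\backslash}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\AF}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
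\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Transfers that are not square-integrable]
{On the failure of square-integrability in the Jacquet--Langlands transfer and in base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For general linear groups, the Jacquet--Langlands transfer and cyclic base change carry cusp forms into the $L^2$-spectrum.
We show that both statements fail for classical groups.
Over every number field, and for every $n\ge3$, we construct a cuspidal representation of an inner form of $\SO(2n+1)$
whose Hecke eigenvalues occur neither in the $L^2$-spectrum of the split group nor in any irreducible space of automorphic forms on it.
The same holds for the base change of any Ikeda lift to any imaginary quadratic field.
For regular parameters of level one we determine exactly when the $L^2$-transfer exists.
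\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a split reductive group over a number field $F$ with ring of adeles $\A$.
An automorphic representation $\pi$ of an inner form of $G$ determines a family $c(\pi)=(c_v)$ of Satake parameters in the dual group $\hat G$.
We identify two such families if they agree at almost all places.
The principle of functoriality \cite{Lan70} predicts that $c(\pi)$ also comes from an automorphic representation of $G(\A)$.
If $E/F$ is a finite extension, it predicts the same over $E$ for the family $(c_v^{f(w/v)})_{w}$.
These are the weak Jacquet--Langlands transfer and weak base change.

In this prediction an automorphic representation is an irreducible \emph{subquotient} of the space $\AF(G)$ of automorphic forms.
One often needs more: the trace formula sees only the $L^2$-spectrum, and periods are computed on subspaces of $\AF(G)$.
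Let us say that a family $c$
\begin{itemize}
\item \emph{occurs in $L^2(G)$} if it is the family of $\Ind_{P(\A)}^{G(\A)}\sigma$ for a parabolic subgroup $P=MU$ (possibly $G$)
and a unitary representation $\sigma$ in the discrete spectrum of $M$;
\item \emph{is realized in $\AF(G)$} if it is the family of an irreducible subrepresentation of $\AF(G)$.
\end{itemize}

\begin{question} \label{ques: main}
Let $\pi$ be cuspidal. Does the family obtained from $\pi$ by the Jacquet--Langlands transfer, or by cyclic base change,
occur in $L^2(G)$? Is it at least realized in $\AF(G)$?
\end{question}

For $\GL(n)$ the family always occurs in $L^2(G)$, by Badulescu and Badulescu--Renard \cite{Bad,BR} and by Arthur--Clozel \cite{AC}.
For classical groups it does so whenever it comes from a generic Arthur parameter, by the descent of Ginzburg--Rallis--Soudry \cite{GRS}.
Gan \cite{Gan} compared the Saito--Kurokawa representations of $\SO(5)$ with those of its inner forms.
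It has been known since \cite{PS} that a root number can obstruct the \emph{endoscopic} transfer of a non-tempered representation
from $\SO(3)\times\SO(3)$ to the discrete spectrum of $\SO(5)$.
For inner forms, however, the dual group and the relevant root numbers are the same on both sides.
We are not aware of an earlier answer to Question \ref{ques: main}.

Our main result is that the answer is negative over every number field.

\begin{theorem} \label{thm: main}
Let $F$ be a number field, $n\ge3$ and $G$ the split group $\SO(2n+1)$.
There exist a quadratic space $V$ over $F$ of dimension $2n+1$ and a cuspidal representation $\pi$ of $\SO(V)(\A)$ such that
$c(\pi)$ does not occur in $L^2(G)$ and is not realized in $\AF(G)$.
\end{theorem}

The obstruction in this theorem lies at a finite place. There is a second one at the real places, which affects cohomological forms of level one.
Let $G_{p,q}$ be the special orthogonal group over $\Q$ of $x_1^2+\dots+x_p^2-y_1^2-\dots-y_q^2$, where $p$ is odd, $q$ is even and $p-q\equiv\pm1\pmod8$.
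It is split at every prime.

\begin{theorem} \label{thm: real}
Suppose that $\abs{p-q}>1$, and let $G$ be the split form of $G_{p,q}$.
Then $G_{p,q}$ has infinitely many cohomological cuspidal representations $\pi$, unramified at every prime,
such that $c(\pi)$ does not occur in $L^2(G)$ and is not realized in $\AF(G)$.
\end{theorem}

One example lives on the definite group $G_{7,0}$ and has highest weight $(6,4,0)$.
It is built from the elliptic cusp forms of weights $18$ and $12$.
Its existence is due to Chenevier--Renard \cite{CR}.

\begin{theorem} \label{thm: ikeda}
Let $\pi$ be a cuspidal representation of $G=\Sp(4m)$ over $\Q$ attached to an Ikeda lift \cite{Ike}, and let $E$ be an imaginary quadratic field.
Then the base change of $c(\pi)$ to $E$ does not occur in $L^2(G_E)$ and is not realized in $\AF(G_E)$.
\end{theorem}

This applies for instance to Igusa's cusp form of degree $2$ and weight $10$.
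The $L^2$-assertions of Theorems \ref{thm: real} and \ref{thm: ikeda} are special cases of Theorems \ref{thm: criterion} and \ref{thm: bc},
which give necessary and sufficient conditions for all regular parameters of level one.

None of this contradicts functoriality. All the families above come from subquotients of spaces of Eisenstein series off the unitary axis
(Remark \ref{rem: subquotient}), and we do not address the existence of such transfers for general groups.
The theorems show that subquotients cannot be avoided, even for cusp forms and for these two simplest transfers.
They also limit what a comparison of trace formulas can give.
Such a comparison naturally produces a lift to \emph{some} member of the $K$-group of $G$, as in \cite[Theorem B]{GST}.
The groups $G_{p,q}$ belong to the $K$-group of $G$, and yet the families of Theorem \ref{thm: real} are absent from the discrete part of the trace formula of $G$.

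The proofs rest on the multiplicity formulas of Arthur \cite{Art}, Ta\"ibi \cite{Tai19} and Gan--Ichino \cite{GI}.
In \S\ref{sec: reduction} we reduce the three theorems to statements about the discrete spectrum, by studying cuspidal exponents.
Theorem \ref{thm: main} is proved in \S\ref{sec: finite}.
We construct a cuspidal representation of the metaplectic group which is alone in its near equivalence class,
and whose component at one finite place occurs early in the non-split Witt tower.
Its theta lift to an inner form of $G$ is the representation $\pi$.
A cuspidal transfer of $\pi$ to $G$ would be a theta lift of the same representation, and the conservation relation forbids this.
The input from $\PGL(2)$ is a globalization lemma, proved in Appendix \ref{sec: globalization}.
Real places and base change are treated in \S\ref{sec: real} and \S\ref{sec: bc}.

\section{Notation and preliminaries}

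\subsection{Groups and parameters}
\begin{itemize}
\item From now on $G$ is the split group $\SO(2n+1)$ or $\Sp(2n)$.
Thus $\hat G\subset\GL_N(\C)$ is $\Sp_{2n}(\C)$ or $\SO_{2n+1}(\C)$ respectively.
\item $S_d$ is the irreducible representation of $\SL_2(\C)$ of dimension $d$, and $\one$ is the trivial Hecke character.
\item Parabolic induction and Jacquet modules are normalized. The exponent of a character $\mu$ of $F_v^*$ is the real number $x$ with $\abs\mu=\abs\cdot^x$.
\item A \emph{parameter} for $G$ is a formal sum $\psi=\tau_1[d_1]\boxplus\dots\boxplus\tau_r[d_r]$ of distinct terms.
Here $\tau_i$ is a self-dual cuspidal representation of $\GL_{n_i}(\A)$, $\sum n_id_i=N$,
each $\tau_i\otimes S_{d_i}$ has the type (symplectic or orthogonal) of $\hat G$, and the central characters satisfy $\prod\omega_{\tau_i}^{d_i}=1$.
We write $\tau$ for $\tau[1]$.
\item The \emph{support} of $\psi$ is the multiset of the representations $\tau_i\abs{\det}^{(d_i+1)/2-j}$, $1\le j\le d_i$.
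The sum of their Satake parameters defines the family $c(\psi)$.
By the theorem of Jacquet--Shalika \cite{JS}, $c(\psi)$ determines the support, and hence $\psi$.
\item $C_\psi\subset\hat G$ is the group of elements which act by a sign on each summand of $\psi$.
If $n_id_i$ is even, $s_i\in C_\psi$ is the element which is $-1$ on the $i$-th summand and $1$ on the others.
\item $C_{\psi_v}\supset C_\psi$ is the centralizer in $\hat G$ of the localization $\psi_v$.
\end{itemize}

\subsection{The multiplicity formula}
Arthur's character $\eps_\psi$ of $C_\psi$ is given by
\begin{equation} \label{eq: eps}
\eps_\psi(s_i)=\prod_{j:\ d_j\not\equiv d_i\ (2)}\eps(\tfrac12,\tau_i\times\tau_j)^{\min(d_i,d_j)}
\end{equation}
(see \cite[Chapter 8]{CL}). In all the cases that we consider the $s_i$ generate $C_\psi$.
Each $\psi_v$ has a packet $\Pi_{\psi_v}$ of representations of $G(F_v)$.
Each member $\pi_v$ comes with a character $\sprod\cdot{\pi_v}$ of $C_{\psi_v}$, trivial on the identity component and on the center of $\hat G$.
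Some member has the trivial character. If $\psi_v$ is unramified, we can take this member to be unramified
(\cite[Proposition 7.4.1]{Art}, \cite[Lemma 4.1.1]{Tai17}).

\begin{theorem}[{\cite[Theorem 1.5.2]{Art}}] \label{thm: arthur}
The discrete spectrum of $G$ is the sum, over all parameters $\psi$, of the representations $\otimes\pi_v$ such that $\pi_v\in\Pi_{\psi_v}$ for all $v$,
$\pi_v$ is unramified for almost all $v$, and $\prod_v\sprod\cdot{\pi_v}=\eps_\psi$ on $C_\psi$. These representations have the family $c(\psi)$.
\end{theorem}

The results assumed in \cite{Art} have since been supplied, the last ones by \cite{AGIKMS} and \cite{HD}.
We will use the following observation several times.

\begin{lemma} \label{lem: torus}
Suppose that $n_i$ is even and that the Langlands parameter of $\tau_{i,v}$ takes values in a maximal torus of $\Sp_{n_i}(\C)$ or $\SO_{n_i}(\C)$,
according to the type of $\tau_i$. Then $s_i$ lies in the identity component of $C_{\psi_v}$.
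\end{lemma}

\begin{proof}
The torus acts on the $i$-th summand, commutes with $\psi_v$, and contains $-1$.
\end{proof}

Finally, recall from \cite{GJ} that if a local component of a cuspidal representation of $\PGL_2(\A)$ is not square-integrable,
then its parameter is $\mu\oplus\mu^{-1}$, where the exponent of $\mu$ lies in $[-\frac14,\frac14]$.

\section{A reduction to the discrete spectrum} \label{sec: reduction}

\begin{lemma} \label{lem: continuous}
Let $\psi$ be a parameter for $G$. If $c(\psi)$ occurs in $L^2(G)$, then it is the family of a representation in the discrete spectrum of $G$.
\end{lemma}

\begin{proof}
Suppose that $c(\psi)$ comes from a unitary discrete representation $\sigma_1\otimes\dots\otimes\sigma_k\otimes\sigma_0$ of a Levi subgroup
$\GL_{m_1}\times\dots\times\GL_{m_k}\times G_0$ with $k\ge1$.
By \cite{MW89}, $\sigma_j$ corresponds to a pair $\rho_j[e_j]$ with $\rho_j$ unitary cuspidal.
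By Theorem \ref{thm: arthur}, $\sigma_0$ has a parameter $\psi_0$.
Then \cite{JS} gives $\psi=\boxplus_j(\rho_j[e_j]\boxplus\rho_j^\vee[e_j])\boxplus\psi_0$.
Hence $\rho_1$ is self-dual and $\rho_1[e_1]$ is repeated in $\psi$, which is impossible.
\end{proof}

The next result is in the spirit of the comparison of multiplicities in \cite[\S4]{GI}.

\begin{proposition} \label{prop: sub}
Suppose that one of the following holds.
\begin{enumerate}
\item \label{case: so} $G=\SO(2n+1)$ and $\psi=\tau_1\boxplus\dots\boxplus\tau_{n-1}\boxplus\one[2]$, where the $\tau_i$ are distinct cuspidal representations of $\PGL_2(\A)$.
\item \label{case: sp} $G=\Sp(4m)$ and $\psi=\tau[2m]\boxplus\one$, where $\tau$ is a cuspidal representation of $\PGL_2(\A)$, tempered at almost all places.
\end{enumerate}
Then every irreducible subrepresentation $\Pi$ of $\AF(G)$ with $c(\Pi)=c(\psi)$ is square-integrable.
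In the first case, if $\Pi$ is not cuspidal, then its cuspidal support is $\abs\cdot^{-1/2}\otimes\sigma_0$,
where $\sigma_0$ is a cuspidal representation of $\SO(2n-1)$ with parameter $\tau_1\boxplus\dots\boxplus\tau_{n-1}$.
\end{proposition}

\begin{proof}
Let $P$ be a proper standard parabolic subgroup, with Levi subgroup $\GL_{m_1}\times\dots\times\GL_{m_k}\times G_0$. Suppose that a cuspidal representation
\[
\sigma=\sigma_1\abs{\det}^{x_1}\otimes\dots\otimes\sigma_k\abs{\det}^{x_k}\otimes\sigma_0,\qquad\sigma_j\text{ unitary},\ x_j\in\R,
\]
appears in the cuspidal component of the constant term along $P$ of some form in $\Pi$.
By Langlands' criterion \cite[I.4.11]{MW95} we have to show that
\begin{equation} \label{eq: negative}
m_1x_1+\dots+m_jx_j<0,\qquad j=1,\dots,k.
\end{equation}
The $\sigma$-part of the constant term has polynomial coefficients in the logarithmic variable.
Their degree is bounded on $\Pi$, because $\Pi$ is generated by one vector.
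A suitable coefficient of top degree gives a non-zero intertwining map $\Pi\to\Ind_{P(\A)}^{G(\A)}\sigma$. This has two consequences.
\begin{itemize}
\item By \cite{JS}, the support of $\psi$ consists of the $\sigma_j\abs{\det}^{x_j}$, their contragredients, and the support of the parameter of $\sigma_0$.
\item For almost all $v$, every character in the Borel Jacquet module of the unramified representation $\sigma_v$ also appears in the Borel Jacquet module of $\Pi_v$.
This follows from Frobenius reciprocity and exactness.
\end{itemize}

In case (\ref{case: so}) each $\tau_i$ is self-dual and appears only once in the support.
Hence $k=1$, $\sigma_1=\one$, $x_1=\pm\frac12$, and $\sigma_0$ has the stated parameter.
Write $\mu_i\oplus\mu_i^{-1}$ for the parameter of $\tau_{i,v}$.
Then $\Pi_v$ is the unramified subquotient of the representation induced from $\mu_1\otimes\dots\otimes\mu_{n-1}$ and the trivial representation of $\SO(3)$.
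By the geometric lemma, every coordinate of every character in its Borel Jacquet module is one of $\mu_i^{\pm1}$, $\abs\cdot^{-1/2}$.
None of these is $\abs\cdot^{1/2}$, so $x_1=-\frac12$.

In case (\ref{case: sp}) the character $\one$ appears only once in the support, so $\sigma_j=\tau$ for $j=1,\dots,k$.
Take $v$ such that $\tau_v$ has parameter $\mu\oplus\mu^{-1}$ with $\mu$ unitary.
Then the Borel Jacquet module of $\Pi_v$ contains a character whose sequence of exponents begins with
\begin{equation} \label{eq: doubled}
x_1,x_1,x_2,x_2,\dots,x_k,x_k.
\end{equation}
On the other hand, $\Pi_v$ is a subquotient of the representation induced from the character $\mu\circ\det$ of the Siegel Levi subgroup $\GL_{2m}$.
By the geometric lemma, each of its sequences of exponents is a shuffle of two initial segments, of total length $2m$, of
\[
\tfrac12-m,\ \tfrac32-m,\ \dots,\ m-\tfrac12.
\]
An initial segment of length $l$ has sum $-l(2m-l)/2$.
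Therefore every non-empty partial sum of such a shuffle is negative, unless the shuffle is the displayed sequence itself.
That sequence has no repeated entry, so it does not begin with \eqref{eq: doubled}. This proves \eqref{eq: negative}.
\end{proof}

For the parameters of Proposition \ref{prop: sub} it is thus enough to exclude $c(\psi)$ from the discrete spectrum.

\begin{remark} \label{rem: subquotient}
In both cases $c(\psi)$ is the family of a subquotient of $\AF(G)$.
In case (\ref{case: so}) induce from $\abs\cdot^{1/2}\otimes\sigma_0$, where $\sigma_0$ is the descent \cite{GRS} of $\tau_1\boxplus\dots\boxplus\tau_{n-1}$.
In case (\ref{case: sp}) induce from $\tau\abs{\det}^{m-1/2}\otimes\dots\otimes\tau\abs{\det}^{1/2}$.
The constituents of these induced representations are automorphic by \cite{Lan79}.
\end{remark}

\section{Proof of Theorem \ref{thm: main}} \label{sec: finite}

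In this section $G=\SO(2n+1)$, $n\ge3$, and $k=n-1$.
Let $\Mp(2k)$ be the metaplectic double cover of $\Sp(2k)$.
We fix a non-trivial character of $F\bs\A$.
Theta lifts, and parameters of genuine representations of $\Mp(2k)$, are taken with respect to it.
All quadratic spaces have odd dimension and trivial discriminant.

\subsection{Local theta correspondence} \label{sec: local}
Let $w$ be a place of $F$. Let $V_m^+$ be the split quadratic space of dimension $m$ over $F_w$.
If $w$ is finite and $m\ge3$, let $V_m^-$ be the non-split one.
For an irreducible genuine representation $\sigma$ of $\Mp_{2k}(F_w)$ let $m^\pm(\sigma)$ be the least $m$ for which the theta lift of $\sigma$ to $\Orth(V_m^\pm)$ is non-zero.
The lifts to all larger spaces in the same tower are then non-zero. We recall three results.

First, for finite $w$ we have the conservation relation \cite{SZ}
\begin{equation} \label{eq: conservation}
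m^+(\sigma)+m^-(\sigma)=4k+4.
\end{equation}

Second, $\sigma$ has a non-zero lift to exactly one space of dimension $2k+1$, and this defines the local Langlands correspondence for $\Mp(2k)$ (see \cite{GS,GI}).
It attaches to $\sigma$, bijectively, a symplectic Langlands parameter $\phi$ of dimension $2k$
and a character $\eta$ of the component group of the centralizer of $\phi$ in $\Sp_{2k}(\C)$.
If $\eta$ is trivial, the space in question is $V_{2k+1}^+$.

Third, let $w$ be finite and let $\rho$ be a square-integrable representation of $\SO(V_{2k-1}^-)$ whose parameter $\phi'$ does not contain $S_2$,
the parameter of the Steinberg representation of $\PGL_2(F_w)$.
Then one of the two extensions of $\rho$ to $\Orth(V_{2k-1}^-)$ first occurs on $\Mp(2k)$,
and its lift has the parameter $\phi'\oplus S_2$ \cite[Theorems 4.1 and 4.5]{AG}.

\subsection{A representation of the metaplectic group}
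Fix a finite place $v$. Let $\delta_1,\dots,\delta_{k-1}$ be distinct supercuspidal representations of $\PGL_2(F_v)$,
and let $\delta_k$ be the Steinberg representation. Let $\phi_i$ be the parameter of $\delta_i$.
Since $k\ge2$, the group $\SO(V_{2k-1}^-)$ has a square-integrable representation with parameter $\phi_1\oplus\dots\oplus\phi_{k-1}$.
By \S\ref{sec: local} we obtain a representation $\sigma_v$ of $\Mp_{2k}(F_v)$ with parameter $\phi_1\oplus\dots\oplus\phi_k$ and with $m^-(\sigma_v)\le2k-1$.
By \eqref{eq: conservation},
\begin{equation} \label{eq: late}
m^+(\sigma_v)\ge2k+5=2n+3.
\end{equation}
The component group of this parameter is $(\Z/2\Z)^k$, with a generator $a_i$ for each $\phi_i$.
Let $\eta$ be the character attached to $\sigma_v$. It is non-trivial by \eqref{eq: late}.

By Lemma \ref{lem: globalization} there are cuspidal representations $\tau_1,\dots,\tau_k$ of $\PGL_2(\A)$ such that
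\[
\tau_{i,v}=\delta_i,\qquad\tau_{i,w}\text{ is not square-integrable for }w\ne v,\qquad\eps(\tfrac12,\tau_i)=\eta(a_i).
\]
They are distinct. Put
\[
\phi=\tau_1\boxplus\dots\boxplus\tau_k,\qquad\psi=\phi\boxplus\one[2].
\]
Since $\eta\ne1$, the functional equation gives
\begin{equation} \label{eq: vanishing}
\prod_{i=1}^kL(\tfrac12,\tau_i)=0.
\end{equation}

\begin{lemma} \label{lem: unique}
The genuine discrete spectrum of $\Mp(2k)$ contains exactly one irreducible representation $\sigma$ with the family $c(\phi)$.
It is cuspidal, its component at $v$ is $\sigma_v$, and $m^+(\sigma_w)\le2k+1$ for all $w\ne v$.
\end{lemma}

\begin{proof}
We use \cite[Theorems 1.1 and 1.4, Proposition 4.1]{GI}; for the input from non-split orthogonal groups see also \cite{Ish}.
They state that the part of the discrete spectrum with the family $c(\phi)$ is cuspidal,
and is the sum of the representations whose local data $(\phi_w,\eta_w)$ satisfy $\prod_w\eta_w(a_i)=\eps(\frac12,\tau_i)$ for all $i$.
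For $w\ne v$ the parameter $\phi_w$ is a sum of characters.
Its centralizer in $\Sp_{2k}(\C)$ is a product of general linear and symplectic groups, and is therefore connected.
Hence $\eta_w=1$ for $w\ne v$, and the condition becomes $\eta_v=\eta$.
\end{proof}

\subsection{The inner form}

\begin{proposition} \label{prop: exists}
There are a quadratic space $V$ of dimension $2n+1$ and a cuspidal representation $\pi$ of $\SO(V)(\A)$ with $c(\pi)=c(\psi)$.
\end{proposition}

\begin{proof}
Choose a finite place $v'\ne v$ where all the data are unramified.
If $m^+(\sigma_{v'})\le2k-1$, then by Kudla's theorem \cite{Kud} the cuspidal support of $\sigma_{v'}$ would contain a character of exponent $\pm\frac12$.
This is not so, since its exponents lie in $[-\frac14,\frac14]$.
Hence $m^+(\sigma_{v'})=2k+1$, and $m^-(\sigma_{v'})=2k+3=2n+1$ by \eqref{eq: conservation}.

Let $V_0$ be the quadratic space over $F$ of dimension $2n+1$ which is non-split exactly at $v$ and $v'$.
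All the local theta lifts of $\sigma$ to $V_0$ are non-zero.
The global lifts to the smaller spaces in the Witt tower of $V_0$ vanish, because the local lifts at $v'$ do.
The completed standard $L$-function of $\sigma$ is finite and non-zero at $s=\frac32$.
Indeed, the Euler product converges absolutely there, and every $\sigma_w$ is tempered or has exponents in $[-\frac14,\frac14]$.

These are the hypotheses of the non-vanishing theorem of Gan--Qiu--Takeda \cite[Theorem 1.4]{GQT} for the lift from $\Mp(2k)$ to a space of dimension $2k+3$.
It yields a quadratic space $V$, isomorphic to $V_0$ at all finite and complex places, such that the global theta lift of $\sigma$ to $\Orth(V)$ is non-zero.
The place $v'$ shows that this is a first occurrence, so the lift is cuspidal.
Since $\Orth(V)=\SO(V)\times\{\pm1\}$, an irreducible summand of it restricts to a cuspidal representation $\pi$ of $\SO(V)(\A)$.
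By the unramified theta correspondence, $c(\pi)=c(\psi)$.
\end{proof}

\subsection{The split form}

\begin{proposition} \label{prop: none}
No representation $\Pi$ in the discrete spectrum of $G$ has the family $c(\psi)$.
\end{proposition}

\begin{proof}
Let $S$ be a large finite set of places, and put $L^S(s,\phi)=\prod_iL^S(s,\tau_i)$.

Suppose first that $\Pi$ is cuspidal. Its standard $L$-function
\[
L^S(s,\Pi)=L^S(s,\phi)\,\zeta_F^S(s+\tfrac12)\,\zeta_F^S(s-\tfrac12)
\]
has a pole at $s=\frac32=\frac{2n+1}2-k$.
By \cite[Theorem 1.1]{GJS}, which builds on \cite{Moe}, a pole at this point implies that
some automorphic extension of $\Pi$ to $\Orth(2n+1)$ has a non-zero theta lift to $\Mp(2j)$ for some $j\le k$.
Take $j$ minimal, so that the lift is cuspidal.
If $j<k$, then $q_w^{3/2}$ is an eigenvalue of the Satake parameter of $\Pi_w$ for almost all $w$, which is false.
Thus $j=k$, and an irreducible summand of the lift has the family $c(\phi)$.
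By Lemma \ref{lem: unique} this summand is $\sigma$.
Hence $m^+(\sigma_v)\le2n+1$, contrary to \eqref{eq: late}.

Suppose now that $\Pi$ is residual.
By Proposition \ref{prop: sub} and the spectral decomposition \cite{MW95},
$\Pi$ consists of residues at $s=\frac12$ of Eisenstein series attached to $\abs\cdot^s\otimes\sigma_0$,
where $\sigma_0$ is cuspidal on $\SO(2n-1)$ with parameter $\phi$.
The intertwining operator in the constant term must then have a pole at $s=\frac12$.
On sections which are unramified outside $S$ this operator is
\[
\frac{L^S(s,\phi)\,\zeta_F^S(2s)}{L^S(s+1,\phi)\,\zeta_F^S(2s+1)}\ \bigotimes_{w\in S}M_w(s).
\]
By \eqref{eq: vanishing} the quotient is holomorphic at $s=\frac12$.
Each $\sigma_{0,w}$ belongs to the packet of $\phi_w$.
It is therefore a subquotient of a representation induced from a twist of a tempered representation, with exponents in $[-\frac14,\frac14]$.
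For this induced representation the integral defining $M_w(s)$ converges for $\Re s>\frac14$.
So $M_w(s)$ is holomorphic at $s=\frac12$ as well, a contradiction.
\end{proof}

Theorem \ref{thm: main} follows from Propositions \ref{prop: exists} and \ref{prop: none}, Lemma \ref{lem: continuous} and Proposition \ref{prop: sub}.

\section{Real places} \label{sec: real}

\subsection{Parameters of level one} \label{sec: levelone}
Let $F=\Q$, and let $G$ be $\SO(2n+1)$ or $\Sp(2n)$.
We call a parameter $\psi$ \emph{regular of level one} if the $\tau_i$ are unramified at every prime
and $\psi_\infty$ has the infinitesimal character of an algebraic representation of $G$.
The latter means that its $N$ eigenvalues are distinct, and lie in $\frac12+\Z$ for $\SO(2n+1)$ and in $\Z$ for $\Sp(2n)$.

By Clozel's purity lemma (see \cite[Chapter 8]{CL}), the parameter of $\tau_{i,\infty}$ restricts to $\C^*$ as a sum of characters $(z/\bar z)^\kappa$ with $\kappa\in\frac12\Z$.
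We call the $\kappa$ the weights of $\tau_i$. They are symmetric about $0$.
The eigenvalues coming from the $i$-th summand are the numbers $\kappa+\frac{d_i+1}2-j$, $1\le j\le d_i$.
If $n_i$ is odd, then $0$ is a weight of $\tau_i$. By regularity, \emph{at most one $n_i$ is odd}.

The central character of $\tau_i$ is quadratic and unramified at every prime, hence trivial.
Thus Lemma \ref{lem: torus} applies at every prime to every $i$ with $n_i$ even.

\subsection{Statement of the criterion}
For the rest of this section $G=\SO(2n+1)$. Put
\[
J=\{j:\ 1\le j\le n,\ j\equiv n\bmod 2\},\qquad\abs J=\lceil n/2\rceil.
\]
If $p+q=2n+1$ and $q$ is even, the condition $p-q\equiv\pm1\pmod8$ is equivalent to
\begin{equation} \label{eq: parity}
q/2\equiv\abs J\pmod2.
\end{equation}
The split group $G$ is $G_{p,q}$ with $q=2\abs J$.
Over $\Q_\ell$ the sum of four squares is isometric to its negative, so all the groups $G_{p,q}$ are isomorphic to $G$ over $\Q_\ell$.

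Let $\psi$ be regular of level one, and let $\lambda_1>\dots>\lambda_n$ be the positive eigenvalues of its infinitesimal character.
Let $I_i$ be the set of $j$ such that $\lambda_j$ comes from the $i$-th summand. Define
\[
a(\psi)=\#\{i:\eps_\psi(s_i)\ne(-1)^{\abs{I_i\cap J}}\},\qquad
b(\psi)=\#\{i:\eps_\psi(s_i)\ne(-1)^{\abs{I_i\setminus J}}\}.
\]

\begin{theorem} \label{thm: criterion}
Let $\psi$ be regular of level one.
\begin{enumerate}
\item \label{part: pq} The discrete spectrum of $G_{p,q}$ contains a representation with the family $c(\psi)$
and with the infinitesimal character of an algebraic representation if and only if $q\ge2a(\psi)$ and $p\ge2b(\psi)+1$.
This representation can be chosen cohomological and unramified at every prime.
\item \label{part: split} The family $c(\psi)$ occurs in $L^2(G)$ if and only if $a(\psi)\le\lceil n/2\rceil$ and $b(\psi)\le\lfloor n/2\rfloor$.
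\end{enumerate}
\end{theorem}

In particular, $c(\psi)$ occurs in $L^2(G)$ whenever $\psi$ has at most $n/2$ summands.

\subsection{The real packets}
Ta\"ibi \cite[Theorem 4.0.1]{Tai19} proved that Theorem \ref{thm: arthur} holds for the part of the discrete spectrum of $G_{p,q}$
with the infinitesimal character of an algebraic representation.
At the real place one uses the packets of Adams--Johnson \cite{AJ}. For the split form these coincide with Arthur's packets \cite{AMR}.
We recall their description from \cite[\S3]{Tai19}.

Write the split real quadratic space as $P_1\oplus\dots\oplus P_n\oplus L$.
Here $L$ is a positive line, and the plane $P_j$ is negative definite for $j\in J$ and positive definite otherwise.
Let $T=\prod\SO(P_j)$.
With this ordering all the simple roots of $T$ are non-compact, so we get the base point determined by the Whittaker datum.
The group $H^1(\R,T)=\{\pm1\}^n$ acts by changing the signs of the planes.
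We label its elements by the resulting set $X\subset\{1,\dots,n\}$ of negative planes. The corresponding real form has $q=2\abs X$.

Each positive weight of $\tau_i$ accounts for an interval $B\subset I_i$ of length $d_i$.
The weight $0$, if present, accounts for a final interval $B_0$ of $\{1,\dots,n\}$; otherwise put $B_0=\emptyset$.
The packet of $\psi_\infty$ on $G_{p,q}(\R)$ consists of cohomological representations $\pi_X$, $\abs X=q/2$.
The representation $\pi_X$ is cohomologically induced from a character of
\begin{equation} \label{eq: levi}
\prod_B\U(\abs{B\setminus X},\abs{B\cap X})\times\SO(2\abs{B_0\setminus X}+1,2\abs{B_0\cap X}),
\end{equation}
and depends only on the signatures in \eqref{eq: levi}.
Its character is the restriction of the Tate--Nakayama pairing for $T$. Thus
\begin{equation} \label{eq: pairing}
\sprod{s_i}{\pi_X}=(-1)^{\abs{I_i\cap X}+\abs{I_i\cap J}}.
\end{equation}

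\begin{proof}[Proof of Theorem \ref{thm: criterion}]
Let $\ell$ be a prime. By \S\ref{sec: levelone}, all the $s_i$ with at most one exception lie in the identity component of $C_{\psi_\ell}$.
The product of all the $s_i$ is central in $\hat G$.
Hence $\sprod\cdot{\pi_\ell}$ is trivial on $C_\psi$ for \emph{every} member $\pi_\ell$ of the packet, whether or not it is ramified.

Therefore a representation as in part (\ref{part: pq}) exists if and only if there is a set $X$ with $\abs X=q/2$ and $\sprod{s_i}{\pi_X}=\eps_\psi(s_i)$ for all $i$.
In that case we may take the unramified member at every prime.
By \eqref{eq: pairing}, the condition prescribes the parity of each $\abs{I_i\cap X}$.
It requires $\abs{I_i\cap X}$ to be odd for $a(\psi)$ values of $i$, and $\abs{I_i\setminus X}$ to be odd for $b(\psi)$ values of $i$.
Since the $I_i$ are non-empty, the possible values of $\abs X$ are
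\[
a(\psi),\ a(\psi)+2,\ \dots,\ n-b(\psi).
\]
By \eqref{eq: eps} we have $\prod_i\eps_\psi(s_i)=1$, so that $a(\psi)\equiv\abs J\pmod2$.
In view of \eqref{eq: parity}, this proves part (\ref{part: pq}).

If $c(\psi)$ occurs in $L^2(G)$, then by Lemma \ref{lem: continuous} it is the family of a discrete representation.
By Theorem \ref{thm: arthur} and \cite{AMR}, the real component of that representation is some $\pi_X$.
So part (\ref{part: split}) is the case $q=2\abs J$ of part (\ref{part: pq}).
\end{proof}

\subsection{}

\begin{proof}[Proof of Theorem \ref{thm: real}]
Choose $X\subset\{1,\dots,n\}$ with $\abs X=q/2$, and with $n\notin X$ if $p\ge3$.
Let $Y$ be the symmetric difference of $X$ and $J$. By \eqref{eq: parity}, $\abs Y$ is even.
Choose even integers $k_1>\dots>k_{n-1}\ge16$ such that $k_i\equiv2\pmod4$ if and only if $i\in Y$. There are infinitely many choices.
Let $\tau_i$ be the representation of $\PGL_2(\A)$ attached to a cuspidal eigenform of weight $k_i$ for $\SL_2(\Z)$. Then
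\[
\psi=\tau_1\boxplus\dots\boxplus\tau_{n-1}\boxplus\one[2]
\]
is regular of level one, and $I_i=\{i\}$ for $i=1,\dots,n$.
By \eqref{eq: eps}, $\eps_\psi(s_i)=(-1)^{k_i/2}$ for $i<n$, and $\eps_\psi(s_n)$ is the product of these signs.
As $\abs Y$ is even, $\eps_\psi(s_i)=-1$ if and only if $i\in Y$, for all $i\le n$. It follows that
\[
a(\psi)=\abs X=q/2,\qquad b(\psi)=n-q/2.
\]
By Theorem \ref{thm: criterion} and its proof, $G_{p,q}$ has a discrete representation $\pi$, unramified at every prime, with $c(\pi)=c(\psi)$ and $\pi_\infty=\pi_X$.
Since $q/2\ne\lceil n/2\rceil$, the family $c(\psi)$ does not occur in $L^2(G)$.
By Proposition \ref{prop: sub} it is not realized in $\AF(G)$.

It remains to see that $\pi$ is cuspidal.
If $p\ge3$, the group \eqref{eq: levi} is compact. Then $\pi_X$ is a discrete series representation, and $\pi$ is cuspidal by Wallach's theorem \cite{Wal}.
If $p=1$, the only proper Levi subgroup is $\GL_1\times G_{2n-1,0}$.
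Were $\pi$ not cuspidal, then by \cite{Tai19} and \cite{JS} the definite group $G_{2n-1,0}$ would have an automorphic representation with parameter
$\psi_0=\tau_1\boxplus\dots\boxplus\tau_{n-1}$.
But $\eps_{\psi_0}=1$, so $a(\psi_0)=\lceil(n-1)/2\rceil>0$. This contradicts Theorem \ref{thm: criterion}.
\end{proof}

For $G_{7,0}$ we have $X=\emptyset$ and $Y=\{1,3\}$.
The bound $16$ above only serves to ensure that the eigenforms exist, so we may also take $(k_1,k_2)=(18,12)$.
The infinitesimal character is then $(\frac{17}2,\frac{11}2,\frac12)$. This is the example of the introduction.

\section{Base change} \label{sec: bc}

Let $G$ be $\SO(2n+1)$ or $\Sp(2n)$ over $\Q$, and let $E$ be an imaginary quadratic field with quadratic character $\omega$.

\begin{theorem} \label{thm: bc}
Let $\psi$ be regular of level one. The base change of $c(\psi)$ to $E$ fails to occur in $L^2(G_E)$ if and only if there are indices $i,j$ such that
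\begin{equation} \label{eq: bad}
\tau_i\text{ is symplectic},\quad n_i\equiv2\bmod 4,\quad n_j\text{ is odd},\quad\min(d_i,d_j)\text{ is odd}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\tau_{i,E}$ be the base change of $\tau_i$ \cite{AC}.
Since $\omega$ is ramified, $\tau_i\otimes\omega$ is not isomorphic to any $\tau_j$.
Hence the $\tau_{i,E}$ are cuspidal and the pairs $\tau_{i,E}[d_i]$ are distinct.
For $R=\wedge^2$ or $\operatorname{Sym}^2$ we have
\[
L^S(s,\tau_{i,E},R)=L^S(s,\tau_i,R)\,L^S(s,\tau_i,R\otimes\omega),
\]
and the last factor does not vanish at $s=1$ \cite{Sha}. So $\tau_{i,E}$ has the same type as $\tau_i$.
Thus $\psi_E=\boxplus_i\tau_{i,E}[d_i]$ is a parameter for $G_E$, and $c(\psi_E)$ is the base change of $c(\psi)$.

Suppose that $d_i\not\equiv d_j\pmod2$, so that $\tau_i$ and $\tau_j$ have opposite types. We compute the root number of $\tau_{i,E}\times\tau_{j,E}$.
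At a finite place the tensor product of the parameters is unramified with trivial determinant, so the local root number is $1$.
At the complex place it is a sum of $n_in_j/2$ pairs $\mu\oplus\mu^{-1}$ with $\mu=(z/\bar z)^\kappa$, where $\kappa$ is the sum of a weight of $\tau_i$ and a weight of $\tau_j$.
The eigenvalues of the infinitesimal character of $\psi$ are congruent modulo $\Z$, and $d_i\not\equiv d_j$, so $\kappa\in\frac12+\Z$.
Each pair therefore contributes $\mu(-1)=-1$, and
\[
\eps(\tfrac12,\tau_{i,E}\times\tau_{j,E})=(-1)^{n_in_j/2}.
\]
This is $-1$ exactly when the symplectic one of the two has dimension $2$ modulo $4$ and the orthogonal one has odd dimension.

If no pair satisfies \eqref{eq: bad}, then $\eps_{\psi_E}=1$ by \eqref{eq: eps}.
We take a member with trivial character at every place, and Theorem \ref{thm: arthur} gives a discrete representation with the family $c(\psi_E)$.

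Suppose that $(i,j)$ satisfies \eqref{eq: bad}. Since $j$ is the only index with $n_j$ odd, $\eps_{\psi_E}(s_i)=-1$.
On the other hand, $\tau_{i,E}$ is unramified at every finite place, and the infinite place of $E$ is complex.
So Lemma \ref{lem: torus} applies at every place $w$ of $E$, and $\sprod{s_i}{\pi_w}=1$ for every member of every local packet.
By Theorem \ref{thm: arthur} and Lemma \ref{lem: continuous}, $c(\psi_E)$ does not occur in $L^2(G_E)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ikeda}]
By \cite{Ike} we have $c(\pi)=c(\psi)$ with $\psi=\tau[2m]\boxplus\one$, where $\tau$ comes from a cuspidal eigenform for $\SL_2(\Z)$.
This parameter need not be regular when the weight is small.
However, the proof of Theorem \ref{thm: bc} used regularity only to know that at most one $n_j$ is odd
and that the eigenvalues of the infinitesimal character are congruent modulo $\Z$. Both hold here, and so does \eqref{eq: bad}.
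Hence $c(\psi_E)$ does not occur in $L^2(G_E)$.
By Deligne's theorem $\tau_E$ is tempered at all finite places, so Proposition \ref{prop: sub} shows that $c(\psi_E)$ is not realized in $\AF(G_E)$.
\end{proof}

\appendix

\section{A globalization lemma} \label{sec: globalization}

Let $H=\PGL_2$ over a number field $F$.
The proof below combines weak containment with a bound towards the Ramanujan conjecture, following \cite[\S16]{SV} and \cite[Appendix A]{ILM}.

\begin{lemma} \label{lem: globalization}
Let $v$ be a finite place, $\delta$ an irreducible square-integrable representation of $H(F_v)$, and $e=\pm1$.
There is a cuspidal representation $\tau$ of $H(\A)$ such that $\tau_v=\delta$, $\tau_w$ is not square-integrable for any $w\ne v$, and $\eps(\frac12,\tau)=e$.
\end{lemma}

\begin{proof}
Choose a finite place $u\ne v$ whose residue field has odd order at least $7$.
The multiplicative group of this field has a character $\mu$ with $\mu^2\ne1$ and $\mu(-1)=e\,\eps(\frac12,\delta)$:
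take a generator of the character group, or its square.
Let $K_u$ be the Iwahori subgroup of $H(F_u)$, with the character $\theta\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)=\mu(a/d)$.
For $w\ne u,v$ let $K_w$ be the standard maximal compact subgroup.
Extend $\theta$ trivially to $K^v=\prod_{w\ne v}K_w=K_\infty K'$, where $K'$ is the finite part.
Let $\mathcal H$ be the subspace of $L^2(H(F)\bs H(\A))$ on which $K^v$ acts by $\theta$. It is a unitary representation of $H(F_v)$.

We claim that $\mathcal H$ weakly contains the regular representation of $H(F_v)$.
Every $\gamma\ne1$ in $H(F)$ has a nowhere dense set of fixed points in $H(F_\infty)/K_\infty$, so some point $x$ of this space has trivial stabilizer in $H(F)$.
Let $\varphi\in C_c(H(F_v))$, and let $C\subset H(F_v)$ be a compact set containing $1$.
For a ball around $x$ with inverse image $U\subset H(F_\infty)$ put
\[
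\Omega=U\times(\operatorname{supp}\varphi)C^{-1}\times K'.
\]
Only finitely many $\gamma\in H(F)$ satisfy $\gamma\Omega\cap\Omega\ne\emptyset$. If the ball is small enough, only $\gamma=1$ does.
Let $f\in\mathcal H$ be the sum of the left $H(F)$-translates of $1_U\otimes\varphi\otimes\theta1_{K'}$.
On $C$, the diagonal matrix coefficient of $f$ is a positive multiple of that of $\varphi$. This proves the claim.
In particular $\delta$ is weakly contained in $\mathcal H$.

Let $Z$ be the set obtained from the unitary dual of $H(F_v)$ by removing $\delta$ and the complementary series with exponent greater than $\frac14$.
It is closed in the Fell topology.
The components at $v$ of the residual and continuous spectrum are characters and unitary principal series, so they lie in $Z$.
By \cite{GJ}, the component at $v$ of a cuspidal representation lies in $Z\cup\{\delta\}$.
Hence some cuspidal representation $\tau$ which contributes to $\mathcal H$ has $\tau_v=\delta$.

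For $w\ne v$ the parameter of $\tau_w$ has the form $\mu_w\oplus\mu_w^{-1}$.
Indeed, for $w\ne u,v$ the representation $\tau_w$ is generic and has a $K_w$-fixed vector, and then $\mu_w(-1)=1$.
At $u$ it contains $(K_u,\theta)$. Since $\mu^2\ne1$, it is an irreducible principal series, and $\mu_u$ restricts to $\mu^{\pm1}$ on the units.
Finally,
\[
\eps(\tfrac12,\tau)=\eps(\tfrac12,\delta)\prod_{w\ne v}\mu_w(-1)=e.\qedhere
\]
\end{proof}

\begin{thebibliography}{AGIKMS}

\bibitem[AJ]{AJ} J. Adams and J. F. Johnson, \emph{Endoscopic groups and packets of non-tempered representations}, Compositio Math. \textbf{64} (1987).

\bibitem[AMR]{AMR} N. Arancibia, C. M{\oe}glin and D. Renard, \emph{Paquets d'Arthur des groupes classiques et unitaires}, Ann. Fac. Sci. Toulouse Math. \textbf{27} (2018).

\bibitem[Art]{Art} J. Arthur, \emph{The endoscopic classification of representations: orthogonal and symplectic groups}, AMS Colloquium Publications 61, 2013.

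\bibitem[AC]{AC} J. Arthur and L. Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, 1989.

\bibitem[AG]{AG} H. Atobe and W. T. Gan, \emph{Local theta correspondence of tempered representations and Langlands parameters}, Invent. Math. \textbf{210} (2017).

\bibitem[AGIKMS]{AGIKMS} H. Atobe, W. T. Gan, A. Ichino, T. Kaletha, A. M\'inguez and S. W. Shin, \emph{Local intertwining relations and co-tempered $A$-parameters of classical groups}, arXiv:2410.13504.

\bibitem[Bad]{Bad} A. I. Badulescu, \emph{Global Jacquet--Langlands correspondence, multiplicity one and classification of automorphic representations}, with an appendix by N. Grbac, Invent. Math. \textbf{172} (2008).

\bibitem[BR]{BR} A. I. Badulescu and D. Renard, \emph{Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence}, Compos. Math. \textbf{146} (2010).

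\bibitem[CL]{CL} G. Chenevier and J. Lannes, \emph{Automorphic forms and even unimodular lattices}, Springer, 2019.

\bibitem[CR]{CR} G. Chenevier and D. Renard, \emph{Level one algebraic cusp forms of classical groups of small rank}, Mem. Amer. Math. Soc. \textbf{237} (2015).

\bibitem[Gan]{Gan} W. T. Gan, \emph{The Saito--Kurokawa space of $\mathrm{PGSp}_4$ and its transfer to inner forms}, in Eisenstein series and applications, Progr. Math. 258, 2008.

\bibitem[GI]{GI} W. T. Gan and A. Ichino, \emph{The Shimura--Waldspurger correspondence for $\Mp_{2n}$}, Ann. of Math. \textbf{188} (2018).

\bibitem[GQT]{GQT} W. T. Gan, Y. Qiu and S. Takeda, \emph{The regularized Siegel--Weil formula (the second term identity) and the Rallis inner product formula}, Invent. Math. \textbf{198} (2014).

\bibitem[GS]{GS} W. T. Gan and G. Savin, \emph{Representations of metaplectic groups I: epsilon dichotomy and local Langlands correspondence}, Compos. Math. \textbf{148} (2012).

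\bibitem[GST]{GST} W. T. Gan, S. W. Shin and Y. Takanashi, \emph{Twisted endoscopy and triality}, arXiv:2612.41383.

\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978).

\bibitem[GJS]{GJS} D. Ginzburg, D. Jiang and D. Soudry, \emph{Poles of $L$-functions and theta liftings for orthogonal groups}, J. Inst. Math. Jussieu \textbf{8} (2009).

\bibitem[GRS]{GRS} D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[HD]{HD} C. Halleck-Dub\'e, \emph{The weighted fundamental lemma for non-split groups}, arXiv:2611.26750.

\bibitem[ILM]{ILM} A. Ichino, E. Lapid and Z. Mao, \emph{On the formal degrees of square-integrable representations of odd special orthogonal and metaplectic groups}, Duke Math. J. \textbf{166} (2017).

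\bibitem[Ike]{Ike} T. Ikeda, \emph{On the lifting of elliptic cusp forms to Siegel cusp forms of degree $2n$}, Ann. of Math. \textbf{154} (2001).

\bibitem[Ish]{Ish} H. Ishimoto, \emph{The endoscopic classification of representations of non-quasi-split odd special orthogonal groups for generic parameters}, Int. Math. Res. Not. (2024).

\bibitem[JS]{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. \textbf{103} (1981).

\bibitem[Kud]{Kud} S. S. Kudla, \emph{On the local theta-correspondence}, Invent. Math. \textbf{83} (1986).

\bibitem[Lan70]{Lan70} R. P. Langlands, \emph{Problems in the theory of automorphic forms}, in Lectures in modern analysis and applications III, Lecture Notes in Math. 170, 1970.

\bibitem[Lan79]{Lan79} R. P. Langlands, \emph{On the notion of an automorphic representation}, Proc. Sympos. Pure Math. 33, Part 1, 1979.

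\bibitem[M{\oe}]{Moe} C. M{\oe}glin, \emph{Non nullit\'e de certains rel\`evements par s\'eries th\^eta}, J. Lie Theory \textbf{7} (1997).

\bibitem[MW89]{MW89} C. M{\oe}glin and J.-L. Waldspurger, \emph{Le spectre r\'esiduel de $\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989).

\bibitem[MW95]{MW95} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, 1995.

\bibitem[PS]{PS} I. I. Piatetski-Shapiro, \emph{On the Saito--Kurokawa lifting}, Invent. Math. \textbf{71} (1983).

\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque \textbf{396} (2017).

\bibitem[Sha]{Sha} F. Shahidi, \emph{On non-vanishing of twisted symmetric and exterior square $L$-functions for $\GL(n)$}, Pacific J. Math. \textbf{181} (1997).

\bibitem[SZ]{SZ} B. Sun and C.-B. Zhu, \emph{Conservation relations for local theta correspondence}, J. Amer. Math. Soc. \textbf{28} (2015).

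\bibitem[Ta\"i17]{Tai17} O. Ta\"ibi, \emph{Dimensions of spaces of level one automorphic forms for split classical groups using the trace formula}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017).

\bibitem[Ta\"i19]{Tai19} O. Ta\"ibi, \emph{Arthur's multiplicity formula for certain inner forms of special orthogonal and symplectic groups}, J. Eur. Math. Soc. \textbf{21} (2019).

\bibitem[Wal]{Wal} N. R. Wallach, \emph{On the constant term of a square integrable automorphic form}, in Operator algebras and group representations II, Pitman, 1984.

\end{thebibliography}

\end{document}
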